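\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm, hyperref}

\newcommand{\C}{\mathcal{C}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A one-step proof of the generalized Cheeger inequality\\ for finite Markov kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Montenegro's generalized Cheeger inequality bounds the non-trivial eigenvalues of a finite Markov kernel by the $f$-congestion of its evolving set process. We prove it by summing an eigenvector over sets and applying the triangle inequality at one extremal set. No mixing estimate, induction or limit is needed, and the same lines cover non-reversible kernels. The proof also exhibits a set which witnesses the bound.

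\vspace{1ex}
\noindent {\bf Keywords} : Cheeger inequality, evolving sets, $f$-congestion, eigenvectors, Markov chain.
\end{abstract}

\section{Introduction}

Let $\P$ be an irreducible Markov kernel on $n\geq 2$ states. By the Perron--Frobenius theorem $1$ is a simple eigenvalue, and we write $\lambda_*$ for the largest modulus among the others. If $\P$ is reversible its eigenvalues are real, say $1=\lambda_0>\lambda_1\geq\cdots\geq\lambda_{n-1}$. Then $\lambda_*$ equals $\lambda_{max}=\max\{\lambda_1,|\lambda_{n-1}|\}$, and the spectral gap is $\lambda=1-\lambda_1$. The Cheeger inequalities of Alon \cite{Alon}, Lawler and Sokal \cite{LawS}, and Jerrum and Sinclair \cite{JS} say that this gap is large if all sets expand well. Montenegro \cite[Theorem 3.2]{Mon07} found a general inequality of this kind, $1-\lambda_{max}\geq 1-\C_f$, where $f$ is an arbitrary positive weight function and $\C_f$ is defined by one step of the evolving set process of Morris and Peres \cite{MP}. From it he derived edge, vertex and mixed expansion bounds.

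Although the statement involves a single step, the proofs known to us go through the long-time behavior of the chain. In \cite{Mon07} the Morris--Peres bound on total variation distance after $k$ steps is estimated by induction and compared with a spectral lower bound on the same distance, after which one takes $k$-th roots and lets $k\to\infty$. The restriction to sets of measure at most $1/2$ needs a further symmetrization of $f$ and of the process. Remark 3.4 of that paper trades the lower bound for the spectral radius formula but keeps the other steps, and \cite{MonE} also argues by comparing upper and lower bounds on mixing. We show that all of this can be omitted. The sum of an eigenvector over a set is an eigenfunction of the evolving set process, and the theorem is the eigenvalue equation read at a set where this sum is largest relative to $f$. The sources of these two ideas are given in Remark \ref{rmk:credit}.

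Section \ref{sec:prelim} fixes notation. Section \ref{sec:main} contains the theorem and its complete proof. The rest of the paper is not needed for that proof: Sections \ref{sec:cheeger} and \ref{sec:small} give short derivations of two of Montenegro's applications, to edge expansion and to the smallest eigenvalue.

\section{Preliminaries} \label{sec:prelim}

The state space is $V$, and $\pi>0$ is the stationary distribution. A set $A\subset V$ is {\em proper} if $A\neq\emptyset,V$. Put $\Q(A,y)=\sum_{x\in A}\pi(x)\P(x,y)$ and $\Q(A,B)=\sum_{y\in B}\Q(A,y)$. Stationarity means that $\Q(V,y)=\pi(y)$, so $0\leq\Q(A,y)\leq\pi(y)$.

\begin{definition}[Morris and Peres \cite{MP}]
For $A\subset V$ and $u\in[0,1]$ let
$$
A_u=\{y\in V:\ \Q(A,y)\geq u\,\pi(y)\}\,.
$$
The {\em evolving set process} moves from $A$ to $A_u$, with $u$ uniform in $[0,1]$.
\end{definition}

Thus $V_u=V$ for all $u$. Since $y\in A_u$ exactly when $u\leq \Q(A,y)/\pi(y)$, we have
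\begin{equation} \label{eqn:layer}
\pi(y)\int_0^1 \one_{A_u}(y)\,du=\Q(A,y)\,.
\end{equation}
Nothing else about the process is used in Section \ref{sec:main}. The map $u\mapsto A_u$ is piecewise constant, so every integral below is a finite sum.

\section{The Generalized Cheeger Inequality} \label{sec:main}

The role of the Cheeger constant is played by the following quantity from \cite{Mon07,MonD}.

\begin{definition}
Let $f:[0,1]\to[0,\infty)$. The {\em $f$-congestion} of a proper set $A$, and that of the kernel, are
$$
\C_f(A)=\frac{\int_0^1 f(\pi(A_u))\,du}{f(\pi(A))}
\qquad\textrm{and}\qquad
\C_f=\max_{A\ \mathrm{proper}}\C_f(A)\,.
$$
\end{definition}

For the definition to make sense the denominators must be non-zero, and this is our only assumption on $f$. In particular $f$ need not be concave or continuous, and $f(0)$ and $f(1)$ may or may not vanish. Admitting $\emptyset$ or $V$ to the maximum could only increase it. The next statement is Theorem 3.2 of \cite{Mon07} together with the non-reversible extension in Remark 3.3 there.

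\begin{theorem} \label{thm:main}
Every eigenvalue $\mu\neq 1$ of a finite irreducible Markov kernel satisfies $|\mu|\leq\C_f$. Hence $1-\lambda_*\geq 1-\C_f$, and for a reversible kernel
$$
\lambda\geq 1-\lambda_{max}\geq 1-\C_f\,.
$$
If $f(a)\leq f(1-a)$ for all $a\in(0,1/2)$, then $\C_f$ may be replaced by $\max_{0<\pi(A)\leq 1/2}\C_f(A)$.
\end{theorem}

\begin{proof}
Take a non-zero $v:V\to\mathbb{C}$ with $\P v=\mu v$, and let $\nu(A)=\sum_{x\in A}\pi(x)v(x)$. By \eqref{eqn:layer}, every $A\subset V$ satisfies
\begin{equation} \label{eqn:eigen}
\int_0^1\nu(A_u)\,du=\sum_{y\in V}\Q(A,y)\,v(y)=\sum_{x\in A}\pi(x)\,(\P v)(x)=\mu\,\nu(A)\,.
\end{equation}
For $A=V$ this reads $\nu(V)=\mu\,\nu(V)$, so $\nu(V)=0=\nu(\emptyset)$.

Now choose a proper set $A$ maximizing $|\nu(A)|/f(\pi(A))$. The maximum is positive because $\nu$ is non-zero on some singleton, so we can rescale $v$ to make $\nu(A)=f(\pi(A))$. Then $|\nu(B)|\leq f(\pi(B))$ for every $B\subset V$, including $\emptyset$ and $V$, and \eqref{eqn:eigen} gives
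$$
|\mu|\,f(\pi(A))=\left|\int_0^1\nu(A_u)\,du\right|\leq\int_0^1 f(\pi(A_u))\,du\,.
$$
That is, $|\mu|\leq\C_f(A)$.

Finally, $|\nu(A^c)|=|\nu(A)|$. So if $f(a)\leq f(1-a)$ on $(0,1/2)$ and a maximizer has measure above $1/2$, then its complement is also a maximizer and can be chosen instead.
\end{proof}

\begin{remark} \label{rmk:credit}
The ingredients are old, though we have not seen them combined in this way. Identity \eqref{eqn:layer} is the duality between the chain and its evolving sets \cite{DF,MP,MonD}, and it is well known that dualities carry eigenfunctions from one process to another (see e.g.\ \cite{RS}). Evaluating an eigenvalue equation where its ratio to a positive test function peaks is the classical device of Perron--Frobenius theory, as in Wielandt \cite{Wie}. Bounding the sum of a vector over a set by a function of the size of the set is the method of Lov\'asz and Simonovits \cite{LovS}, who apply it inductively to the $k$-step distribution; Chan, Kwok and Lau \cite{CKL} develop its parallel with evolving sets. Lastly, $\max_A|\nu(A)|/f(\pi(A))$ is a norm on measures of total mass zero, so the proof is also an eigenvalue bound by a coefficient of ergodicity, in the sense of Seneta \cite{Sen}.
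\end{remark}

Unlike the mixing argument, the proof names a set with $\C_f(A)\geq|\mu|$. For the usual choices of $f$ this set is a threshold cut of the eigenvector.

\begin{corollary} \label{cor:level}
Let $f$ be strictly concave, and let $A$ and the rescaled eigenvector $v$ be as in the proof above. Then $A=\{x:\ \re v(x)>t\}$ for some real $t$. In particular, a real eigenvector for $\mu\neq 1$ has an upper or lower level set $A$ with $\C_f(A)\geq|\mu|$.
\end{corollary}

\begin{proof}
Let $t$ be the slope of a supporting line of $f$ at $\pi(A)$. If $\pi(B)\neq\pi(A)$ then
$$
\re\nu(B)\leq f(\pi(B))<\nu(A)+t\,\big(\pi(B)-\pi(A)\big)\,.
$$
Adding a point $y$ to $A$ shows that $\re v(y)<t$, and removing a point $x$ shows that $\re v(x)>t$. A real eigenvector is rescaled by a real factor, which gives the last claim.
\end{proof}

\begin{example}
Let $V=\{1,2\}$ with $\P(1,2)=\alpha>0$ and $\P(2,1)=\beta>0$, so that $\mu=1-\alpha-\beta$. If $A$ is a singleton then $A_u$ is a singleton for an interval of $u$ of length $|1-\alpha-\beta|$, and is otherwise $\emptyset$ or $V$. Theorem \ref{thm:main} is therefore an equality whenever $f(a)=f(1-a)$ and $f(0)=0$.
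\end{example}

\section{Cheeger Inequalities} \label{sec:cheeger}

The applications in \cite{Mon07} use Theorem \ref{thm:main} only through its statement, and combine it with a majorization lemma to estimate $\C_f$. For the weight $f(a)=\sqrt{a(1-a)}$ that estimate can be shortened too. Following \cite{Mon07}, for proper $A$ set
$$
\tilde h(A)=\frac{\Q(A,A^c)}{\pi(A)\pi(A^c)}
\qquad\textrm{and}\qquad
\tilde\hbar(A)=\frac{\frac 12\int_0^1|\pi(A_u)-\pi(A)|\,du}{\pi(A)\pi(A^c)}\,,
$$
and let $\tilde h$ and $\tilde\hbar$ be their minima. The following bound is Montenegro's \cite{Mon07,MonD}. We derive it as a case of Le Cam's inequality between Hellinger affinity and total variation (see \cite[Section 2.4]{Tsy}), whose one-line proof is included.

\begin{lemma} \label{lem:lecam}
Every proper set $A$ satisfies $\C_{\sqrt{a(1-a)}}(A)\leq\sqrt{1-\tilde\hbar(A)^2}$.
\end{lemma}

\begin{proof}
Summing \eqref{eqn:layer} over $y$ gives $\int_0^1\pi(A_u)\,du=\pi(A)$, so
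$$
p(u)=\frac{\pi(A_u)}{\pi(A)}\qquad\textrm{and}\qquad q(u)=\frac{1-\pi(A_u)}{1-\pi(A)}
$$
are probability densities on $[0,1]$. Their difference is $\frac{\pi(A_u)-\pi(A)}{\pi(A)\pi(A^c)}$, so $\frac 12\int|p-q|=\tilde\hbar(A)$. By Cauchy--Schwarz,
$$
\C_{\sqrt{a(1-a)}}(A)=\int\sqrt{pq}\leq\sqrt{\int\min\{p,q\}\int\max\{p,q\}}=\sqrt{\big(1-\tilde\hbar(A)\big)\big(1+\tilde\hbar(A)\big)}\,.\qedhere
$$
\end{proof}

This yields the edge expansion bound of \cite[Corollary 4.3]{Mon07}. As usual, the spectral gap of a non-reversible kernel means that of $\frac 12(\P+\P^*)$, where $\P^*(x,y)=\pi(y)\P(y,x)/\pi(x)$.

\begin{corollary}
For every finite irreducible Markov kernel,
$$
\lambda\geq 2\left(1-\sqrt{1-\tilde h^2/4}\right)\geq\frac{\tilde h^2}{4}\,.
$$
\end{corollary}

\begin{proof}
By stationarity $\Q(A,A^c)=\Q(A^c,A)$. So the irreducible kernel $\P'=\frac 12\I+\frac 14(\P+\P^*)$ has flow $\frac 12\Q(A,A^c)$ across the cut in each direction, and it has $1-\lambda/2$ as an eigenvalue. Form the sets $A_u$ from $\P'$. Since $\P'(y,y)\geq 1/2$ for all $y$, we have $A_u\supset A$ for $u\leq 1/2$ and $A_u\subset A$ for $u>1/2$. Thus $|\pi(A_u)-\pi(A)|=\pi(A_u\setminus A)+\pi(A\setminus A_u)$, and by \eqref{eqn:layer} each of the two terms integrates to $\frac 12\Q(A,A^c)$. The value of $\tilde\hbar(A)$ for $\P'$ is therefore $\tilde h(A)/2$. Theorem \ref{thm:main} and Lemma \ref{lem:lecam}, applied to $\P'$, give $1-\lambda/2\leq\sqrt{1-\tilde h^2/4}$. The second inequality is $\sqrt{1-x}\leq 1-x/2$.
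\end{proof}

\section{The smallest eigenvalue} \label{sec:small}

Working with $\P$ itself in place of $\P'$ controls negative and complex eigenvalues. The first assertion below is \cite[Theorem 5.2]{Mon07}, and the second says where to look for the set.

\begin{corollary}
For every finite irreducible Markov kernel,
$$
1-\lambda_*\geq 1-\sqrt{1-\tilde\hbar^2}\geq\tilde\hbar^2/2\,.
$$
If the kernel is reversible, then any real eigenvector for $\lambda_{n-1}$ has an upper or lower level set $A$ with $1+\lambda_{n-1}\geq 1-\sqrt{1-\tilde\hbar(A)^2}$.
\end{corollary}

\begin{proof}
Take $f(a)=\sqrt{a(1-a)}$, which is strictly concave. Combine Lemma \ref{lem:lecam} with Theorem \ref{thm:main} for the first assertion, and with Corollary \ref{cor:level} for the second.
\end{proof}

\end{document}
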